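\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\e}{\epsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\bm}{\bar m}
\newcommand{\cE}{\mathcal E}
\newcommand{\cR}{\mathcal R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cB}{\mathcal B}
\newcommand{\dd}{\mathfrak d}
\newcommand{\bg}{\mathbf g}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\arctanh}{arctanh}

\begin{document}

\title[Large deviations from motion by mean curvature]{Large deviations from motion by mean curvature for the Ising--Kac model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider Ising spins with Kac interaction and Glauber dynamics in dimension $d\ge2$, on the scale on which phase boundaries move by mean curvature. Around any smooth mean curvature flow we compute, at surface order, the exponential moments of all sufficiently small linear functionals of the magnetization path. They are given by a variational problem for the action $\frac\kappa4\int\!\!\int(V-\theta H)^2$, which has a unique smooth optimizer. It follows that finite families of observables obey matching upper and lower large deviation bounds below a fixed level, and that the conditioned process follows the optimal flow. No assumption is made on the competing paths, and the Kac parameter may be a power of the interface width. For a planar interface forced to advance with speed $V$ during a time $T$, we prove that Onsager's quadratic law is exact when $V^2T$ is small. In wide samples it fails, by corrugation, before the nucleation threshold of the one-dimensional theory is reached.
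\end{abstract}

\maketitle

\section{Introduction}

We study how unlikely it is that a phase boundary in a ferromagnet moves differently from the way its curvature dictates, and how the system realizes such a motion. The model is the Ising model with Kac potential and Glauber dynamics. Its typical behaviour is known from \cite{DOPT1,KS}: after a diffusive rescaling, the interface $\Gamma_t$ moves with normal velocity $V=\theta H$, where $H$ is the mean curvature. A fluctuation--dissipation argument, in the setting of \cite{Spohn}, predicts that any other smooth motion has probability about $e^{-NS(\Gamma)}$. Here $N$ is the number of spins per unit area of interface,
\begin{equation}\label{action}
S(\Gamma)=\frac\kappa4\int_0^T\!\!\int_{\Gamma_t}(V-\theta H)^2 ,
\end{equation}
and $\kappa$ is the inverse mobility. For a flat interface this is Onsager's law, by which the power needed to impose a speed $V$ is proportional to $V^2$.

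In one dimension the problem was studied by Birmpa, Dirr and Tsagkarogiannis \cite{BDT} and in \cite{BT}, building on the mesoscopic large deviations of Comets \cite{Comets} and on the variational analysis in \cite{DDP}. There the quadratic law holds until it becomes cheaper to nucleate further fronts. The extension to higher dimensions, where curvature appears, is proposed in \cite{BDT}. Bertini, Butt\`a and Pisante \cite{BBP2} then obtained \eqref{action} as the limit of Comets' functional along profiles of a prescribed, locally one-dimensional form. They left open the joint limit from the spin system, and they identified two obstacles. First, there was no way to show that a path of bounded cost has this form, because the nonlocal energy has no analogue of the discrepancy measure of the Allen--Cahn theory. Second, it is not known whether a general path of finite action can be approximated by piecewise smooth ones. The first obstacle blocks the upper bound. The second would keep the two bounds from matching.

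In this paper we get around both obstacles, in every dimension, for deviations that are macroscopic but not too large. Let $X$ be a linear functional of the magnetization path whose norm is below a fixed threshold. We prove that
\[
\lim \frac1N\ln\mathbb E\,e^{NX}=\max_\Gamma\,\{X(\Gamma)-S(\Gamma)\},
\]
where the maximum is over smooth flows and is attained at exactly one of them. The expectation is over all trajectories of the spins, so the statement includes the fact that nucleations, multiple layers and singular interfaces do not improve on this flow. We deduce exact asymptotics for the probabilities of events defined by finitely many observables, and we identify the most probable way in which they occur. In particular, Onsager's law is exact in every dimension for small $V^2T$. We also show that the one-dimensional formula for the cost is false in wide samples.

Some restriction on the size of the deviation is needed for a smooth critical flow to be optimal, as the last result shows. We do not obtain a large deviation principle on the whole path space, and we do not go beyond the first singularity of the mean curvature flow.

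Most related work concerns the Allen--Cahn equation. The sharp interface limit of its action is studied in \cite{KORV,MR}, and the Euler--Lagrange equation of the limit in \cite{MaR}. A large deviation upper bound for a stochastic version in $d\le3$ is proved in \cite{BBP1}. For Glauber+Kawasaki processes, limits of the action along prepared profiles are computed in \cite{BBP2,KT}. In \cite{Dag}, large deviation bounds are proved for a Markov process on curves in $\mathbb Z^2$, where the interface is part of the definition of the model. To our knowledge, no matching bounds for interfaces driven by curvature were available for a spin system at positive temperature.

Our proof borrows three ideas. The relative energy is modelled on the one used by Fischer, Laux and Simon \cite{FLS} for the deterministic Allen--Cahn equation. Its positivity comes from a calibration by a field of extremals, as developed for nonlocal functionals in \cite{CEF}. The profile in the lower bound is essentially that of \cite{BBP2}. The new ingredients are a supermartingale built from the relative energy, and a second order equipartition estimate (Lemma~\ref{equi}) which replaces the discrepancy measure.

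\section{The model and preliminary results}

\subsection{The microscopic model}
Fix $d\ge2$, $\beta>1$, $T>0$ and a torus $\T=\prod_{i=1}^d\R/L_i\mathbb Z$. Let $J$ be a smooth radial probability density on $\R^d$, nonincreasing in $|y|$ and positive exactly on the open unit ball. Put $J_\e=\e^{-d}J(\cdot/\e)$. The parameter $\e$ is the range of the interaction in macroscopic units, and $\gamma$ is the lattice spacing in units of this range. The spins $\sigma(x)=\pm1$ sit on $\T\cap\e\gamma\mathbb Z^d$, where $\e\gamma$ divides each $L_i$. We regard $\sigma$ as a function on $\T$ that is constant on lattice cells. The spin at $x$ flips at rate $\e^{-2}c(x,\sigma)$, where
\[
c(x,\sigma)=\frac{1-\sigma(x)\tanh h_\gamma(x)}2,\qquad
h_\gamma(x)=\beta\gamma^d\sum_{y\ne x}J\Big(\frac{x-y}\e\Big)\sigma(y).
\]
These are the rates of \cite{BDT} in macroscopic time. We write $\mathcal L$ for the generator and $\mathbb P$ for the law of the process. All limits are taken along a sequence such that
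\begin{equation}\label{scaling}
\e\to0,\qquad \gamma=o\big(\e^{\frac32+\frac3d}\big).
\end{equation}
This allows $\e=|\ln\gamma|^{-a}$ for any $a>0$, and also $\e=\gamma^a$ for $0<a<1/3$. The speed of the large deviations is $N=\gamma^{-d}\e^{1-d}$.

Choose $b=b(\e)$ with $\gamma\e^{-3/d}\ll b\ll\e^{3/2}$. Partition $\T$ into boxes which are unions of lattice cells and have sides between $\e b$ and $2\e b$. Each box contains $n\gg\e^{-3}$ sites. The block spin $m^\sigma$ is the function equal, on each box, to the average of $\sigma$ over that box.

\subsection{The mesoscopic model}
To a measurable $m:\T\to[-1,1]$ we associate
\[
h=\beta J_\e*m,\qquad u=\tanh h,\qquad q=m-u .
\]
The mesoscopic equation is $\e^2\partial_tm=-q$. Its large deviations \cite{Comets} are governed by the Hamiltonian
\begin{equation}\label{ham}
\begin{split}
\cH(m,h,p)&=\tfrac{(1-m)(1+u)}4(e^{2p}-1)+\tfrac{(1+m)(1-u)}4(e^{-2p}-1)\\
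&=\tfrac12\big[(1-mu)(\cosh2p-1)-q\sinh2p\big].
\end{split}
\end{equation}

Let $m_\beta>0$ solve $m_\beta=\tanh\beta m_\beta$, and let $\tilde J$ be the one-dimensional marginal of $J$. We use the following facts from \cite{DOPT2,DOPT3,DOP}. There is a smooth odd function $\bm$ on $\R$, the instanton, such that $\bm'>0$, $\bm(\pm\infty)=\pm m_\beta$ and, for some $\lambda_0>0$,
\begin{equation}\label{inst}
\bm=\tanh(\beta\tilde J*\bm),\qquad \lim_{z\to\infty}e^{\lambda_0z}\bm'(z)\in(0,\infty).
\end{equation}
The bounded self-adjoint operator
\[
\mathsf Lv=\frac v{1-\bm^2}-\beta\tilde J*v
\]
on $L^2(\R)$ has kernel spanned by $\bm'$, and $0$ is isolated in its spectrum. Thus its range is the orthogonal complement of $\bm'$. Differentiating \eqref{inst}, one sees that $|\bm^{(j)}|\le C_j\bm'$ for all $j\ge1$, and that $\bm''/\bm'\to\mp\lambda_0$ as $z\to\pm\infty$.

Let $\ell(\eta)=\int(\bm(z+\eta)-\bm(z))\bm'(z)\,dz$, which is an odd function. Define
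\begin{equation}\label{coeff}
\kappa=\int\frac{(\bm')^2}{1-\bm^2},\qquad
\tau=\frac\beta2\int J(y)y_1\ell(y_1)\,dy=\frac\beta2\int J(y)y_2^2\ell'(y_1)\,dy,\qquad\theta=\frac\tau\kappa .
\end{equation}
The two expressions for $\tau$ agree because $\int J\,(y_1\partial_2-y_2\partial_1)[y_2\ell(y_1)]\,dy=0$. The constant $\tau$ is $\beta$ times the surface tension, and $\theta=\tau/\kappa$ is the Einstein relation of \cite{Butta}.

\subsection{The macroscopic scale}
A \emph{flow} is a smooth family $\Gamma=(\Gamma_t)_{t\in[0,T]}$ of closed embedded hypersurfaces $\Gamma_t=\partial\Omega_t$ in $\T$. Let $s(\cdot,t)$ be the signed distance from $\Gamma_t$, positive in $\Omega_t$, and let $\nu=\nabla s$. On $\Gamma_t$ we put
\[
V=\partial_ts,\qquad H=\Delta s,\qquad f=\tfrac12(V-\theta H),
\]
so that $S(\Gamma)=\kappa\int_0^T\!\int_{\Gamma_t}f^2$. Near $\Gamma_t$ we extend $f$ to be constant along normals. We write $\chi_\Gamma=\mathbf 1_{\Omega_t}$ and $m_\Gamma=m_\beta(2\chi_\Gamma-1)$.

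\subsection{The problem}
Fix a flow $\Gamma^0$ with $V=\theta H$. A flow is \emph{admissible} if it has the same initial set $\Omega_0$ as $\Gamma^0$. The process starts from a configuration $\sigma_0$ such that
\begin{equation}\label{initial}
\|m^{\sigma_0}-\bm(s(\cdot,0)/\e)\|_\infty\le C\e .
\end{equation}
Such configurations exist because $b$ and $1/n$ are $o(\e)$. An \emph{observable} is given by a pair $\bg=(g,g_T)$ of smooth functions, on $\T\times[0,T]$ and on $\T$ respectively:
\[
X_\bg(\sigma)=\int_0^T\!\!\int_\T g\,\sigma_t\,dx\,dt+\int_\T g_T\,\sigma_T\,dx .
\]
We define $X_\bg(\Gamma)$ by replacing $\sigma$ with $m_\Gamma$. Trajectories are compared with flows by means of
\[
\dist(\sigma,\Gamma)=\int_0^T\|m^{\sigma_t}-m_\Gamma(t)\|_{L^1}\,dt+\|m^{\sigma_T}-m_\Gamma(T)\|_{L^1},
\]
and the distance between two flows is defined in the same way. Note that
\[
|X_\bg(\sigma)-X_\bg(\Gamma)|\le C\dist(\sigma,\Gamma)+o(1).
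\]
The critical points of $X_\bg-S$ are described by the following backward equation (compare \cite{MaR}):
\begin{equation}\label{EL}
\begin{aligned}
\partial_tf+\theta\Delta_\Gamma f+\theta|\nabla^2s|^2f-Hf(f+\theta H)&=-2m_\beta g/\kappa&&\text{on }\Gamma_t,\\
f&=2m_\beta g_T/\kappa&&\text{on }\Gamma_T.
\end{aligned}
\end{equation}

\section{Main results}

\begin{thm}\label{t1}
There is $\delta_0>0$ such that the following holds whenever $\|\bg\|_{C^{14}}\le\delta_0$.
\begin{enumerate}
\item[(i)] The functional $X_\bg-S$ has a unique maximizer $\Gamma^\bg$ among admissible flows. It satisfies \eqref{EL} and depends continuously on $\bg$.
\item[(ii)] We have
\[
\lim\frac1N\ln\mathbb E\,e^{NX_\bg(\sigma)}=X_\bg(\Gamma^\bg)-S(\Gamma^\bg).
\]
\item[(iii)] For some $c>0$, the limit in (ii) is unchanged if $X_\bg(\sigma)$ is replaced by $X_\bg(\sigma)+c\dist(\sigma,\Gamma^\bg)^2$.
\end{enumerate}
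\end{thm}

By (iii), the law tilted by $e^{NX_\bg}$ concentrates on $\Gamma^\bg$, exponentially fast in $N$.

Next we consider a vector $X=(X_{\bg_1},\dots,X_{\bg_l})$ of observables of any size. We assume that no nontrivial linear combination $(g,g_T)$ of the $\bg_j$ satisfies both $g=0$ on every $\Gamma^0_t$ and $g_T=0$ on $\Gamma^0_T$. For $x\in\R^l$ let
\[
I(x)=\inf\{S(\Gamma):\ \Gamma\text{ admissible},\ X(\Gamma)=x\}.
\]

\begin{thm}\label{t2}
There is $I_0>0$ with the following properties.
\begin{enumerate}
\item[(i)] The set $\{I<I_0\}$ is an open neighbourhood of $X(\Gamma^0)$. On this set $I$ is continuous, and the infimum is attained at a unique flow $\Gamma[x]$.
\item[(ii)] For every open set $O\subset\R^l$ and every closed set $C\subset\R^l$,
\[
\liminf\frac1N\ln\mathbb P(X\in O)\ge-\inf_OI,\qquad
\limsup\frac1N\ln\mathbb P(X\in C)\le-\min\Big\{I_0,\inf_CI\Big\}.
\]
\item[(iii)] If $I(x)<I_0$ and $\delta'>0$, then for all sufficiently small $\delta>0$,
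\[
\lim\mathbb P\big(\dist(\sigma,\Gamma[x])\ge\delta'\ \big|\ |X-x|<\delta\big)=0 .
\]
\end{enumerate}
\end{thm}

We now turn to the forced displacement of a planar interface. Let $\Gamma^0$ be the stationary flow with $\Omega_t=\{-L_d/2<x_d<0\}$, and put $\mathcal A=L_1\cdots L_{d-1}$. Fix a smooth function $\phi$, equal to $1$ on $[-\frac18,\frac18]$ and supported in $(-\frac14,\frac14)$. The mean displacement of the interface that starts at $x_d=0$ is
\[
R(\sigma)=\frac1{2m_\beta\mathcal A}\int_\T\phi(x_d/L_d)\,(\sigma_T-m_{\Gamma^0})\,dx .
\]
For a constant $V>0$, let $\Gamma^V$ be the flow with $\Omega_t=\{-L_d/2<x_d<Vt\}$.

\begin{thm}\label{t3}
\begin{enumerate}
\item[(i)] There is $c_*>0$, depending only on $d,\beta,J,\phi$, such that if $L_d\ge\sqrt T$ and $V^2T\le c_*$, then
\[
\lim\frac1N\ln\mathbb P(R\ge VT)=-\frac\kappa4\,\mathcal A\,V^2T .
\]
Conditionally on $R\ge VT$, we have $\dist(\sigma,\Gamma^V)\to0$ in probability.
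\item[(ii)] If $L_1\ge13\sqrt{\theta T}$, $L_d>8VT$ and $V^2T\ge10\,\theta$, then
\[
\liminf\frac1N\ln\mathbb P(R\ge VT)>-\frac\kappa4\,\mathcal A\,V^2T .
\]
\end{enumerate}
\end{thm}

\begin{remark}
In our normalization, the one-dimensional cost found in \cite{BDT,BT} is
\[
\min_{j\ge0}\Big\{2j\tau+\frac{\kappa V^2T}{4(2j+1)}\Big\},
\]
where $j$ is the number of nucleations. It equals $\kappa V^2T/4$ as long as $V^2T\le12\theta$. So for $10\theta\le V^2T\le12\theta$, the cost per unit area in a wide sample is strictly smaller than the one-dimensional cost.
\end{remark}

\subsection{Strategy of the proof}
The three theorems follow from two propositions.

\begin{prop}\label{upper}
Let $\Gamma$ be an admissible flow satisfying \eqref{EL}, and let $\varrho\in(0,1]$ be such that $s$ is smooth on $\{|s|<4\varrho\}$. There is $\delta_1>0$, depending only on $d,\beta,J,T,\varrho$ and on a bound for the space-time $C^5$ norm of $s$ on $\{|s|\le3\varrho\}$, with the following property. If $\|f\|_{C^3}+\|\bg\|_{C^1}\le\delta_1$, then for some $c>0$,
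\[
\limsup\frac1N\ln\mathbb E\exp\big\{N[X_\bg(\sigma)+c\dist(\sigma,\Gamma)^2]\big\}\le X_\bg(\Gamma)-S(\Gamma).
\]
\end{prop}

\begin{prop}\label{lower}
For every admissible flow $\Gamma$ and every $\delta>0$,
\[
\liminf\frac1N\ln\mathbb P(\dist(\sigma,\Gamma)<\delta)\ge-S(\Gamma).
\]
\end{prop}

The main work is the upper bound. We construct an exponential supermartingale from a functional
\[
\Phi_t(m)=\alpha(t)\,\cE_t(m)+(\text{volume gained by the plus phase, weighted by }\kappa f),
\]
where $\cE_t$ measures the excess of free energy relative to $\Gamma_t$. In Section~\ref{sec4} we show that each term produced by the generator can be replaced by its sharp interface expression, with an error that is \emph{linear} in $\cE_t$. An error of order $\cE_t^{1/2}$ would be easy to obtain but would not suffice. In Section~\ref{sec5} we check that the first order terms cancel because of \eqref{EL}, and we absorb the errors by letting $\alpha$ decrease. Section~\ref{sec6} transfers the resulting inequality to the spins. The lower bound is proved in Section~\ref{sec7}, and the theorems in Section~\ref{sec8}. The proof of the equipartition estimate is in Appendix~\ref{appA}.

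\section{The relative energy}\label{sec4}

In this section, in the next one and in the appendix, $\Gamma$ and $\varrho$ are as in Proposition~\ref{upper}, and $m:\T\to[-1,1]$ is an arbitrary measurable function. The only constants whose dependence matters are those that multiply $\cE$. They depend only on $d,\beta,J,\varrho$ and the $C^5$ bound on $s$. Other constants, and terms $o(1)$, may depend on all the data, but they are uniform in $m$ and $t$.

\subsection{Definitions}
We first remove the singularity of the entropy at $\pm1$. Let $\iota(0)=\iota'(0)=0$ and $\iota''(a)=(1-\min\{a^2,\tanh^2\beta\})^{-1}$. Then $\iota'=\arctanh$ on $[-\tanh\beta,\tanh\beta]$, an interval that contains $\pm m_\beta$ and all values of $u$. Let $W(a)$ be $\iota(a)-\beta a^2/2$ minus its minimum, so that $W(a)\asymp(|a|-m_\beta)^2$. With $\delta_ym(x)=m(x+\e y)-m(x)$, put
\[
e=\frac1\e\Big[W(m)+\frac\beta4\int J(y)(\delta_ym)^2dy\Big],\qquad F=\int_\T e,\qquad D=\frac1{\e^3}\int_\T q^2 ,
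\]
and $M=1+F+D$. Since $J\ge0$ is smooth with compact support, $|\nabla J|^2\le CJ$. Hence $\e\nabla h=-\beta\int\nabla J\,\delta_ym\,dy$ gives $\|\e\nabla u\|_2^2\le C\e F$. From $m=u+q$ we then get a bound on $\delta_ym$ for every $|y|\le1$, and from it a bound on $\e^2\nabla^2h=\beta\int\nabla^2J\,\delta_ym\,dy$. Altogether,
\begin{equation}\label{basic}
\|\e\nabla u\|_2^2+\sup_{|y|\le1}\|\delta_ym\|_2^2+\|\e^2\nabla^2u\|_2^2+\int W(u)\le C\e M .
\end{equation}

Define $Q$ by $Q(\bm(z))=\bm'(z)$, and $Q(a)=0$ for $|a|\ge m_\beta$. It is Lipschitz and comparable to $(m_\beta-|a|)_+$. Let
\[
P(a)=\frac{Q(a)}{1-a^2},\qquad\chi(a)=\frac1\kappa\int_{-1}^aP .
\]
Then $\chi$ increases from $0$ to $1$, $\chi(0)=\frac12$, and
\begin{equation}\label{mchi}
|a-m_\beta(2\chi(a)-1)|\le C\sqrt{W(a)} .
\end{equation}
For a smooth vector field $Z$ we write
\[
\langle Z\rangle=-\int_\T\chi(m)\dv Z .
\]
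If $\chi(m)$ is replaced by $\chi_\Gamma$, this becomes $\int_{\Gamma_t}Z\cdot\nu$.

Let $\omega$ be a smooth function of $s$ with values in $[0,1]$, equal to $1$ for $|s|\le\varrho/2$ and supported in $|s|<\varrho$. Put $\xi=\omega\nu$. Let $\vartheta$ be a smooth, odd, nondecreasing function of $s$, equal to $s$ for $|s|\le\varrho$ and constant for $s\ge2\varrho$. The \emph{relative energy} is
\[
\cE=F-\tau\langle\xi\rangle+\cB,\qquad
\cB=\int\vartheta\,(\chi_\Gamma-\chi(m))=\int|\vartheta|\,|\chi(m)-\chi_\Gamma| .
\]
Clearly $F\le\cE+C$. We write $O(\cR)$ for a quantity whose absolute value is at most $C\cE+o(1)M$, and $O(\alpha\cR)$ if it is at most $C\alpha\cE+o(1)M$.

We shall often exchange $m$ and $u$. In $\langle Z\rangle$, in $\cB$, and in $\e^{-1}\int\varphi\,G(m)$ with $G\in C^{1,1}$ and $G'(\pm m_\beta)=0$, this costs $o(1)M$, because $\|q\|_2^2=\e^3D$.

\subsection{A calibration}
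Let $\Theta_\eta$ be the flow of the vector field $Q$. Thus $\Theta_\eta(\bm(z))=\bm(z+\eta)$, and $\Theta_\eta(a)=a$ for $|a|\ge m_\beta$. For $|\eta|\le1$ these maps are increasing and uniformly bi-Lipschitz. Define
\[
U_\eta(a)=\int_{-m_\beta}^a(\Theta_\eta(a')-a')\,da',\qquad G_\eta=U_\eta+U_{-\eta},
\]
and define $Y_\eta$ by
\begin{equation}\label{young}
\tfrac12(a-a')^2=Y_\eta(a,a')-U_\eta(a)-U_{-\eta}(a').
\end{equation}
We have $\partial_aY_\eta=\Theta_\eta(a)-a'$, $\partial_{a'}Y_\eta=\Theta_{-\eta}(a')-a$ and $Y_\eta(-m_\beta,-m_\beta)=0$. Hence $Y_\eta$ vanishes on the graph of $\Theta_\eta$, and
\begin{equation}\label{Ycomp}
Y_\eta(a,a')\asymp(a'-\Theta_\eta(a))^2 .
\end{equation}
Also $U_\eta=0$ for $a\le-m_\beta$, and $U_\eta=\ell(\eta)$ for $a\ge m_\beta$. The instanton equation gives
\begin{equation}\label{Wsplit}
W(a)=\frac\beta2\int J(y)\,G_{y_1}(a)\,dy+W_{\rm out}(a),\qquad W_{\rm out}(a)=W(a)\mathbf 1_{|a|>m_\beta}.
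\end{equation}
Indeed, both sides vanish at $-m_\beta$, and at $a=\bm(z)$ both have derivative $\beta(\tilde J*\bm-\bm)(z)$.

We write $\bar G=\int G(\bm(z))\,dz$, so that $\overline{QP}=\kappa$. Let $j(\eta)=\int(\bm(z+\eta)-\bm(z))^2dz$. Then
\begin{equation}\label{ident}
j'=2\ell,\qquad \tfrac12j(\eta)=\eta\ell(\eta)-\bar G_\eta,\qquad \bar W+\frac\beta4\int J(y)j(y_1)\,dy=\tau .
\end{equation}
The first identity is direct. The second is \eqref{young} at $a=\bm(z)$, $a'=\bm(z+\eta)$, integrated in $z$. The third follows from the second and \eqref{Wsplit}.

From now on $\eta=y\cdot\nu(x)$ and $Y=Y_\eta(m(x),m(x+\e y))$.

\begin{lemma}\label{pair}
Let $K(x,y)$ be smooth and supported in $\{|s(x)|\le\varrho,\ |y|\le1\}$. Let $Z_K(x)=\int K(x,y)\,y\,\ell(\eta)\,dy$. Then
\[
\frac1{2\e}\iint K(\delta_ym)^2=\frac1\e\iint KY-\frac1\e\iint K\,G_\eta(m(x))+\langle Z_K\rangle+O(\e)(1+F).
\]
\end{lemma}

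\begin{proof}
Insert \eqref{young}, and in the last term replace $x$ by $x-\e y$. Let $\mathsf u(x,a)=K(x,y)U_{-y\cdot\nu(x)}(a)$, which is $C^{1,1}$ in $x$. Then
\[
-\frac1\e\int\mathsf u(x-\e y,m(x))\,dx=-\frac1\e\int\mathsf u(x,m(x))\,dx+\int y\cdot\nabla_x\mathsf u(x,m(x))\,dx+O(\e).
\]
The function $U_{-\eta}(a)+\ell(\eta)\chi(a)$ and its $\eta$-derivative vanish for $|a|\ge m_\beta$, and their $a$-derivatives are $O(Q(a))$. So both are $O(W(a))$. In the last integral we may therefore replace $\mathsf u$ by $-K\ell(\eta)\chi$, at a cost $O(\e F)$. Integration in $y$ gives $\langle Z_K\rangle$.
\end{proof}

The deviation of $u$ from an instanton with normal $\nu$ is measured by
\[
\dd=|\e\nabla u-Q(u)\nu|+(|u|-m_\beta)_+ .
\]

\begin{lemma}\label{coer}
We have $\cB\le2\cE+o(1)$, and in particular $\cE\ge-o(1)$. Moreover, the quantities
\[
\int(1-\omega)e,\qquad\frac1\e\int_{|s|\le2\varrho}\dd^2,\qquad\sup_{|y|\le1}\frac1\e\int_{|s|\le\varrho}Y\,dx
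\]
are $O(\cR)$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{pair} with $K=\beta\omega J/2$, for which $Z_K=\tau\xi$. By \eqref{Wsplit},
\[
\cE=\int(1-\omega)e+\frac\beta{2\e}\iint\omega JY+\frac1\e\int\omega W_{\rm out}(m)+\cB+O(\e)(1+F).
\]
The first four terms are nonnegative and $F\le\cE+C$. This proves the claims about $\cB$ and $\int(1-\omega)e$. By \eqref{Ycomp}, $Y\le C((\delta_ym)^2+W(m))$. Hence also
\[
\frac1\e\int_{|s|\le2\varrho}\Big[\int JY\,dy+W_{\rm out}(m)\Big]dx=O(\cR).
\]

In the formula $\e\nabla h=-\beta\int\nabla J(y)\,m(x+\e y)\,dy$, replace $m(x+\e y)$ by $\Theta_\eta(m(x))$. The square of the error is at most $C\int JY\,dy$. After an integration by parts, the new integral equals
\[
\beta\nu\int J(y)\,Q(\Theta_\eta(m(x)))\,dy=P(m(x))\,\nu ,
\]
because $\mathsf L\bm'=0$. Since $\nabla u=(1-u^2)\nabla h$ and $m=u+q$, we obtain
\[
\dd^2\le C\Big(\int JY\,dy+W_{\rm out}(m)+q^2\Big).
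\]
This gives the bound on $\dd$.

Finally, the function $t\mapsto u(x+t\e y)$ has derivative $\eta Q(u)+O(\dd+\e Q(u))$. By Gronwall's lemma,
\[
|u(x+\e y)-\Theta_\eta(u(x))|\le C\int_0^1(\dd+\e Q(u))(x+t\e y)\,dt .
\]
Together with \eqref{Ycomp} and \eqref{basic}, this gives the bound on $Y$.
\end{proof}

\subsection{Equipartition and first variation}

\begin{lemma}\label{equi}
Let $G$ be one of the functions $W$, $QP$, or $G_\eta$ with a fixed $|\eta|\le1$. Let $\varphi$ be smooth and supported in $\{|s|\le\varrho\}$. Then
\[
\frac1\e\int\varphi\,G(m)=\bar G\,\langle\varphi\nu\rangle+O(\|\varphi\|_\infty\cR),
\]
uniformly in $\eta$ and for $\varphi$ in bounded subsets of $C^1$.
\end{lemma}

The proof is given in Appendix~\ref{appA}. We denote by $\nabla^\perp$ the component of the gradient orthogonal to $\nu$.

\begin{lemma}\label{firstvar}
Let $\varphi$ be smooth and supported in $\{|s|\le\varrho\}$. Then
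\[
\frac1\e\int q\,\varphi\,\nu\cdot\nabla h=\tau\big\langle\nabla^\perp\varphi-\varphi\,\Delta s\,\nu\big\rangle+O(\|\varphi\|_{C^1}\cR).
\]
\end{lemma}

\begin{proof}
Let $B=\varphi\nu$. Since $u\nabla h=\nabla\ln\cosh h$ and $\nabla J$ is odd,
\[
\int qB\cdot\nabla h=\frac\beta2\iint m(x)m(x')\,(B(x)-B(x'))\cdot\nabla J_\e(x-x')+\int\dv B\,\ln\cosh h .
\]
Write $2m(x)m(x')=m(x)^2+m(x')^2-(m(x)-m(x'))^2$. The first term becomes
\[
-\frac\beta2\int\dv B\;J_\e*(m^2)-\frac\beta4\iint(\delta_ym)^2\,\nabla J(y)\cdot\frac{B(x+\e y)-B(x)}\e\,dy\,dx .
\]
Next, $\ln\cosh h=hu-\iota(u)=hm-\iota(m)+O(q^2)$. Therefore
\[
\ln\cosh h-\frac\beta2J_\e*(m^2)=\text{const}-W(m)-\frac\beta2\int J(\delta_ym)^2dy+O(q^2).
\]
With $K=\beta J\dv B+\frac\beta2\nabla J\cdot(\nabla B\,y)$, and using \eqref{basic}, we find
\[
\frac1\e\int qB\cdot\nabla h=-\frac1\e\int W(m)\dv B-\frac1{2\e}\iint K(\delta_ym)^2+o(1)M .
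\]

Apply Lemma~\ref{pair} to the last integral, and bound the term with $Y$ by Lemma~\ref{coer}. Then apply Lemma~\ref{equi} to $W$ and to each $G_\eta$, after integrating $K$ over the hyperplane $y\cdot\nu=\eta$. The result is $-\langle Z\rangle+O(\|\varphi\|_{C^1}\cR)$, where
\[
Z=\Big[\bar W\dv B-\int K\bar G_\eta\,dy\Big]\nu+Z_K .
\]
It remains to compute $Z$. Note that $\nabla B\,y=(y\cdot\nabla\varphi)\nu+\varphi\nabla^2s\,y$ and $\nabla^2s\,\nu=0$. By \eqref{ident} and an integration by parts in $y$,
\begin{align*}
Z\cdot\nu&=\bar W\dv B+\frac12\int Kj(\eta)\\
&=\Big[\bar W+\frac\beta4\int Jj(\eta)\Big]\dv B-\frac\beta2\int J\ell(\eta)\,y\cdot\nabla\varphi\\
&=\tau(\dv B-\partial_\nu\varphi)=\tau\varphi\,\Delta s .
\end{align*}
For a vector $v\perp\nu$, another integration by parts and \eqref{coeff} give
\[
Z\cdot v=-\frac\beta2\int J\big[\ell(\eta)\,v\cdot\nabla B\,y+\ell'(\eta)(v\cdot y)(y\cdot\nabla\varphi)\big]dy=-\tau\,v\cdot\nabla\varphi .\qedhere
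\]
\end{proof}

\section{A Hamilton--Jacobi inequality}\label{sec5}

We multiply $f$ by $\omega$, so that it is defined on all of $\T$, and keep the same name for it. Let $\alpha(t)=\frac12e^{-C_0t}$ and
\[
\Phi_t(m)=\alpha(t)\,\cE_t(m)+\kappa\int f\,(\chi(m)-\chi_\Gamma).
\]
With $r=\iota'(m)-h$ and $\hat f=f-\alpha\vartheta/\kappa$, its functional derivative is $p/\e$, where
\begin{equation}\label{p}
p=\alpha r+\e\,(\hat f+\alpha\theta\dv\xi)\,P(m).
\end{equation}

\begin{prop}\label{HJ}
There are $C_0$ and $\delta_1$, with the dependence stated in Proposition~\ref{upper}, such that the following holds under the hypotheses of that proposition. For every sequence $o_\e\to0$, uniformly in $m$ and $t$,
\[
\partial_t\Phi_t+\frac1{\e^3}\int\cH(m,h,p)+\int g\,(m-m_\Gamma)+\kappa\int_{\Gamma_t}f^2+o_\e M\le-\alpha\cE_t+o(1).
\]
\end{prop}

\begin{proof}
We shall take $\delta_1\le\alpha(T)$. Then $f$, $\hat f$, $g$ and
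\[
w=(2\alpha-1)\hat f+\alpha\theta\dv\xi
\]
are $O(\alpha)$, together with the spatial derivatives that we need, with constants independent of $C_0$. Put
\[
q_0=-\e\theta\,(\dv\xi)\,Q(u),\qquad D'=\frac1{\e^3}\int(q-q_0)^2 .
\]

\emph{Step 1: a pointwise bound.} We claim that, for some $c_0=c_0(\beta)>0$ and small $\e$,
\begin{equation}\label{pointwise}
\begin{split}
\cH(m,h,p)\le{}&-c_0\alpha(q-q_0)^2+\e wP(u)(q-q_0)\\
&+\e^2\hat f(\hat f+\theta\dv\xi)\,(QP)(u)+O(\e^3P(u)^2).
\end{split}
\end{equation}
By \eqref{ham},
\[
\cH(m,h,p)=(1-mu)\sinh p\cosh p\,\big[\tanh p-\tanh(\arctanh m-h)\big].
\]
The number $r=\iota'(m)-\iota'(u)$ lies between $0$ and $\arctanh m-h$, and $|r|\asymp|q|$. Since $\alpha\le\frac12$, it follows that $\cH(m,h,\alpha r)\le-c_1\alpha q^2$ with $c_1=c_1(\beta)\in(0,1]$. Let $c_0=c_1/2$, and let $K_0$ be a large constant, which may depend on $\alpha(T)$.

Suppose first that $|q|>K_0\e P(u)$. Then $|p-\alpha r|\le C(K_0^{-1}+\e)|q|$. As $|\partial_p\cH|\le C(|p|+|q|)$, the left side of \eqref{pointwise} is at most $-(c_1\alpha-C/K_0-C\e)q^2$. The right side is at least $-(c_0\alpha+C/K_0)q^2$. So \eqref{pointwise} holds if $K_0$ is large and $\e$ is small.

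Suppose now that $|q|\le K_0\e P(u)$. Then $p$, $q$ and $q_0$ are $O(\e P(u))$. Using $r=q/(1-u^2)+O(q^2)$, we get
\begin{align*}
\cH&=(1-u^2)p^2-qp+O(\e^3P(u)^2),\\
p&=\alpha\,\frac{q-q_0}{1-u^2}+\e\hat fP(u)+O(\e^2P(u)).
\end{align*}
Substitution gives \eqref{pointwise} as an equality, with $\alpha(1-\alpha)/(1-u^2)\ge c_0\alpha$ in place of $c_0\alpha$.

\emph{Step 2: reduction to a linear functional.} We integrate \eqref{pointwise} and divide by $\e^3$. The last term contributes $o(1)M$. In the linear term we replace $P(u)$ by $\e\xi\cdot\nabla h$. Since
\[
|P(u)-\e\xi\cdot\nabla h|\le(1-\omega)P(u)+C\omega\dd ,
\]
Lemma~\ref{coer} and Young's inequality bound the error by $\frac12c_0\alpha D'+O(\alpha\cR)$. Next we use Lemma~\ref{firstvar} with $\varphi=\omega w$, and the identity $Q(u)\nabla h=\kappa\nabla\chi(u)$. They give
\[
\frac1\e\int(q-q_0)\,w\,\xi\cdot\nabla h=\tau\big\langle\nabla^\perp(\omega w)+\omega w(\dv\xi-\Delta s)\nu\big\rangle+O(\alpha\cR).
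\]
In the term with $QP$ we write $1=\omega+(1-\omega)$, and apply Lemma~\ref{equi} to the first part and Lemma~\ref{coer} to the second. We arrive at
\[
\frac1{\e^3}\int\cH(m,h,p)\le-\frac{c_0\alpha}2D'+\langle\mathcal Z\rangle+O(\alpha\cR).
\]
Here $\mathcal Z$ is a smooth field of size $O(\alpha)$ in $C^2$, and near $\Gamma_t$
\[
\mathcal Z=\tau\nabla^\perp w+\kappa\hat f(\hat f+\theta\Delta s)\,\nu .
\]

\emph{Step 3: cancellation on the interface.} We have $\int\chi_\Gamma\dv\partial_t\xi=-\int_{\Gamma_t}\nu\cdot\partial_t\nu=0$, and $\vartheta=0$ on $\Gamma_t$. Hence
\begin{multline*}
\partial_t\Phi_t+\langle\mathcal Z\rangle+2m_\beta\int g\,(\chi(m)-\chi_\Gamma)\\
=\alpha'\cE+\int\Upsilon\,(\chi(m)-\chi_\Gamma)+\int_{\Gamma_t}(\mathcal Z\cdot\nu-\kappa fV),
\end{multline*}
where
\[
\Upsilon=\alpha(\tau\dv\partial_t\xi-\partial_t\vartheta)+\kappa\partial_tf+2m_\beta g-\dv\mathcal Z .
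\]
Since $V=\theta H+2f$, the surface integral equals $-\kappa\int_{\Gamma_t}f^2$.

We now compute $\Upsilon$ on $\Gamma_t$. The function $\partial_ts$ is constant along normals, so $\dv\partial_t\xi=\Delta_\Gamma V$. We also have, on $\Gamma_t$,
\[
\partial_t\vartheta=V,\qquad w=\alpha V-f,\qquad\partial_\nu\hat f=-\alpha/\kappa,\qquad\partial_\nu\Delta s=-|\nabla^2s|^2 .
\]
Therefore
\[
\dv\mathcal Z=\tau\Delta_\Gamma(\alpha V-f)-\alpha V-\tau|\nabla^2s|^2f+\kappa Hf(f+\theta H).
\]
The terms containing $\alpha$ cancel in $\Upsilon$, and the remaining ones vanish by \eqref{EL}. Thus $\Upsilon=0$ on $\Gamma_t$. As $\|\Upsilon\|_{C^1}\le C\alpha$, we get $|\Upsilon|\le C\alpha|\vartheta|$, and the integral containing $\Upsilon$ is at most $C\alpha\cB$.

\emph{Step 4: conclusion.} By \eqref{mchi}, the two forms of the term with $g$ differ by $O(\sqrt{\e F})$. So the left side of the asserted inequality is at most
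\[
(\alpha'+C_1\alpha)\cE-\frac{c_0\alpha}2D'+o(1)M ,
\]
with $C_1$ independent of $C_0$. Take $C_0=C_1+2$. Since $F\le\cE+C$ and $D\le2D'+C(F+\e^2D)$, we have $M\le C(1+\cE+D')$. The term $o(1)M$ is therefore absorbed, up to $o(1)$.
\end{proof}

\section{The upper bound}\label{sec6}

\begin{lemma}\label{micro}
Uniformly in $\sigma$ and $t$, with $m=m^\sigma$ and $p$ as in \eqref{p},
\[
\frac1N\,e^{-N\Phi_t(m^\sigma)}\mathcal L\,e^{N\Phi_t(m^\sigma)}=\frac1{\e^3}\int\cH(m,h,p)+o(1)M .
\]
\end{lemma}

\begin{proof}
Consider a box with $n$ sites, and let $\bar p$ be the average of $p$ over it. A flip at a site $x$ of the box changes $m$ by $-2\sigma(x)/n$ on the box. We have
\[
\Phi_t(m+v)=\Phi_t(m)+\frac1\e\int pv+O\Big(\frac1\e\|v\|_2^2\Big),\qquad N=\e(\e\gamma)^{-d}.
\]
So the flip changes $N\Phi_t$ by $-2\sigma(x)\bar p+O(1/n)$.

For every point $x'$ of the box, $h_\gamma(x)=h(x')+O(b)$ and $\bar p=p(x')+O(b)$. The fractions of plus and minus spins in the box are exactly $(1\pm m)/2$. Since $|\partial_p\cH|\le C(|p|+|q|)$, we obtain
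\[
\frac1n\sum_xc(x,\sigma)\big(e^{-2\sigma(x)\bar p+O(1/n)}-1\big)=\cH(m,h,p)+O\big(b(|p|+|q|)+b^2+n^{-1}\big),
\]
where the right side is evaluated at $x'$. Integrate over $x'$, sum over the boxes and divide by $\e^3$. As $|p|\le C(|q|+\e P(m))$, the total error is at most
\[
C\big[b\,\e^{-3/2}(\sqrt D+\sqrt F)+\e^{-3}(b^2+\max n^{-1})\big]=o(1)M .\qedhere
\]
\end{proof}

\begin{remark}
The error is negligible because $b\ll\e^{3/2}$ and $n\gg\e^{-3}$. These two requirements are the origin of \eqref{scaling}.
\end{remark}

\begin{proof}[Proof of Proposition~\ref{upper}]
Write $m_t=m^{\sigma_t}$. By Lemma~\ref{micro} and Proposition~\ref{HJ}, for a suitable deterministic $o(1)$, the process
\[
\exp N\Big\{\Phi_t(m_t)+\int_0^t\Big[\int g\,(m_{t'}-m_\Gamma)+\kappa\int_{\Gamma_{t'}}f^2+\alpha\cE_{t'}(m_{t'})-o(1)\Big]dt'\Big\}
\]
is a supermartingale.

At time $0$, condition \eqref{initial} and the last identity in \eqref{ident} give $F(m_0)\to\tau|\Gamma_0|$. Also $\chi(m_0)\to\chi_\Gamma$ in $L^1$. Hence $\Phi_0(m_0)\to0$.

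At time $T$, the final condition in \eqref{EL} gives $|\kappa f-2m_\beta g_T|\le C\delta_1|\vartheta|$. Take $\delta_1$ to be a small multiple of $\alpha(T)$. Then Lemma~\ref{coer} and \eqref{mchi} yield
\[
\Phi_T(m_T)\ge\int g_T\,(m_T-m_\Gamma)+\frac{\alpha(T)}2\cE_T(m_T)-o(1).
\]

For $0<a\le\varrho$ we have $\|\chi(m)-\chi_\Gamma\|_1\le Ca+\cB/a$. Optimizing in $a$ and using \eqref{mchi}, we get
\[
\|m-m_\Gamma\|_1^2\le C(\cB+\e F)\le C\cE+o(1).
\]
Finally, replacing $m_t$ by $\sigma_t$ in $X_\bg$ costs $O(\e b)$. So the exponent at time $T$ is at least
\[
N\big[X_\bg(\sigma)-X_\bg(\Gamma)+S(\Gamma)+c\dist(\sigma,\Gamma)^2-o(1)\big].
\]
Taking expectations completes the proof.
\end{proof}

\section{The lower bound}\label{sec7}

We prove Proposition~\ref{lower}. Let $\Gamma$ be any admissible flow, and define $\varrho$ and $\vartheta$ for it as before.

\subsection{The profile}
Let $\zeta(z)=\frac\beta2\int J(y)y_2^2\,\bm'(z+y_1)\,dy$. By \eqref{coeff}, $\zeta-\theta P(\bm)$ is orthogonal to $\bm'$. Given $\delta'\in(0,1)$, we can therefore choose $m_1\in C_c^\infty(\R)$ such that
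\[
\psi=\mathsf Lm_1-\zeta+\theta P(\bm)\quad\text{satisfies}\quad\|\psi\|_2\le\delta'.
\]
Put $m^*=\bm(\vartheta/\e)+\e\,\Delta s\;m_1(s/\e)$, and let $h^*,u^*,q^*$ be the associated functions. Define $p^*$ by
\begin{equation}\label{pstar}
\e^2\partial_tm^*=\partial_p\cH(m^*,h^*,p^*).
\end{equation}
Let $z=s/\e$. We expand
\[
s(x+\e y)/\e=z+y\cdot\nu+\tfrac\e2\,y\cdot\nabla^2s\,y+O(\e^2)
\]
and use $\nabla^2s\,\nu=0$. For $|s|\le\varrho/2$, up to errors $O(\e^2e^{-\lambda_0|z|})$, this gives
\begin{gather*}
\e^2\partial_tm^*=\e\,\partial_ts\,\bm'(z),\qquad q^*=\e\,\Delta s\,\big[(1-\bm^2)(\mathsf Lm_1-\zeta)\big](z),\\
p^*=\frac\e2\big[(\partial_ts-\theta\Delta s)P(\bm(z))+\Delta s\,\psi(z)\big].
\end{gather*}
Elsewhere these three functions are exponentially small in $1/\e$. Since $\int(1-\bm^2)P(\bm)^2=\kappa$, we conclude that
\begin{equation}\label{coststar}
\lim\frac1{\e^3}\int_0^T\!\!\int(1-u^{*2})\,p^{*2}=S(\Gamma)+O(\delta').
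\end{equation}

\subsection{The change of measure}
Let $\mathbb Q$ be the law of \emph{independent} spins, starting from $\sigma_0$ and flipping at rates $\e^{-2}c^*$, where
\[
c^*=\tfrac12\big(1-\sigma(x)u^*(x,t)\big)\,e^{-2\sigma(x)p^*(x,t)} .
\]
The mean $\mu(x,t)=\mathbb E_{\mathbb Q}\,\sigma_t(x)$ solves a linear equation, and by \eqref{pstar} $m^*(x,\cdot)$ solves the same one. Hence
\[
\mu(x,t)-m^*(x,t)=(\sigma_0(x)-m^*(x,0))\exp\Big\{-\e^{-2}\int_0^t\bar c(x,t')\,dt'\Big\}.
\]
Here $\bar c=1+O(\e)$ is the sum of the two values of $c^*$, and $|\nabla\bar c|\le C/\e$. The exponential factor therefore oscillates by $O(b)$ on each box. By \eqref{initial}, the box averages of $\mu-m^*$ are $O(b+\e e^{-t/2\e^2})$. By independence, $m^{\sigma_t}$ has variance at most $1/n$, and $h_\gamma$ has variance $O(\gamma^d)$. It follows that $\mathbb Q(\dist(\sigma,\Gamma)<\delta)\to1$, and that
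\begin{equation}\label{hvar}
\mathbb E_{\mathbb Q}\,(h_\gamma-h^*)^2\le C\big(b^2+\e^2e^{-t/\e^2}\big).
\end{equation}

By Girsanov's formula for jump processes \cite[Appendix 1]{KL}, the relative entropy is
\[
\mathrm{Ent}(\mathbb Q|\mathbb P)=\e^{-2}\,\mathbb E_{\mathbb Q}\int_0^T\sum_xc^*\,(v-1+e^{-v})\,dt,\qquad v=\ln\frac{c^*}c .
\]
We have $v=-2\sigma(x)p^*+O(|h_\gamma-h^*|)$. So for small $\e$,
\[
v-1+e^{-v}\le2(1+\delta')p^{*2}+C_{\delta'}(h_\gamma-h^*)^2 .
\]
Moreover $2\mathbb E_{\mathbb Q}\,c^*=1-u^{*2}+O(\e+e^{-t/2\e^2})$. The sum over $x$ is a Riemann sum of mesh $\e\gamma$, and replacing it by an integral costs $o(N)$ by \eqref{scaling}. Thus \eqref{coststar} and \eqref{hvar} give
\[
\limsup\frac1N\mathrm{Ent}(\mathbb Q|\mathbb P)\le S(\Gamma)+O(\delta').
\]
We conclude by the entropy inequality $\mathbb Q(A)\ln\mathbb P(A)\ge-\mathrm{Ent}(\mathbb Q|\mathbb P)-\ln2$, letting $\delta'\to0$ at the end.\qed

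\section{Proof of the main results}\label{sec8}

\begin{proof}[Proof of Theorem~\ref{t1}]
We first solve \eqref{EL}. Write $\Gamma_t$ as the normal graph of a function $\rho$ over $\Gamma^0_t$, with $\rho=0$ at $t=0$. Pull back $\rho$ and $f$ to $\Gamma^0_0$, and regard them as independent unknowns in the parabolic H\"older space of order $12+\frac12$. The equation $V=\theta H+2f$, together with \eqref{EL}, is then the zero set of a $C^1$ map of $(\rho,f,\bg)$, for $\bg\in C^{14}$. This map vanishes at the origin.

Its derivative in $(\rho,f)$ at the origin is triangular. The components coming from \eqref{EL} form a linear backward parabolic problem for $f$ alone. The remaining component is a linear forward parabolic equation for $\rho$, with source proportional to $f$. By Schauder theory on a closed manifold, the derivative is an isomorphism. The implicit function theorem gives a solution $\Gamma^\bg$ for small $\bg$, which depends continuously on $\bg$ and equals $\Gamma^0$ for $\bg=0$. It is smooth by parabolic regularity. If $\delta_0$ is small, Proposition~\ref{upper} applies to it.

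Let $\Gamma$ be any admissible flow. Restrict the expectation in Proposition~\ref{upper} to the event $\dist(\sigma,\Gamma)<\delta$, use Proposition~\ref{lower}, and let $\delta\to0$. We get
\[
X_\bg(\Gamma)-S(\Gamma)+c\dist(\Gamma,\Gamma^\bg)^2\le X_\bg(\Gamma^\bg)-S(\Gamma^\bg),
\]
which proves (i). Proposition~\ref{upper} gives the upper bounds in (ii) and (iii). Proposition~\ref{lower} with $\Gamma=\Gamma^\bg$ gives the lower bounds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t2}]
For $\lambda$ in a small open ball around $0\in\R^l$, let $\Gamma^\lambda$ be the maximizer for $\sum_j\lambda_j\bg_j$. Let $\Lambda(\lambda)$ be the maximum, and put $x(\lambda)=X(\Gamma^\lambda)$. For all $x$ we have
\begin{equation}\label{dual}
I(x)\ge\lambda\cdot x-\Lambda(\lambda).
\end{equation}
For $x=x(\lambda)$ equality holds, and $\Gamma^\lambda$ is the only minimizer.

If $x(\lambda)=x(\lambda')$, then $\Gamma^\lambda=\Gamma^{\lambda'}$. By \eqref{EL}, $\sum_j(\lambda_j-\lambda'_j)\bg_j$ then vanishes on this flow. The nondegeneracy assumption persists for flows close to $\Gamma^0$, so $\lambda=\lambda'$ if the ball is small. By invariance of domain, $x(\cdot)$ is a homeomorphism onto an open set $\mathcal O$ containing $x^0=X(\Gamma^0)$. In particular $I$ is continuous on $\mathcal O$.

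For $x=x(\lambda)$, $\delta>0$ and $\delta'\ge0$, Theorem~\ref{t1}(iii) and Chebyshev's inequality give
\begin{equation}\label{cheb}
\limsup\frac1N\ln\mathbb P\big(|X-x|<\delta,\ \dist(\sigma,\Gamma^\lambda)\ge\delta'\big)\le-I(x)-c\delta'^2+|\lambda|\delta .
\end{equation}
With $\delta'=0$, a finite covering gives the upper bound $-\inf I$ for compact subsets of $\mathcal O$.

Choose a cube $\{|x-x^0|_\infty\le a\}\subset\mathcal O$. Since $\Lambda(\lambda)\le\lambda\cdot x(\lambda)=\lambda\cdot x^0+o(|\lambda|)$, there is $t>0$ such that $\Lambda(\lambda)\le\lambda\cdot x^0+ta/2$ for the $2l$ coordinate vectors $\lambda$ of length $t$. Put $I_0=ta/2$. By \eqref{dual}, $I>I_0$ outside the cube. By Chebyshev's inequality, $X$ lies outside the cube with probability at most $e^{-N(I_0-o(1))}$. This proves (i) and the upper bound in (ii). The lower bound in (ii) is a consequence of Proposition~\ref{lower}. Part (iii) follows from this lower bound and \eqref{cheb}.
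\end{proof}

\begin{proof}[Proof of Theorem~\ref{t3}]
(i) Changing the unit of length by $\sqrt T$ and the unit of time by $T$ leaves the spin system and the number $N\mathcal AV^2T$ unchanged. So we may assume $T=1$ and $L_d\ge1$, and we take $c_*<1/64$.

For the flow $\Gamma^V$ we have $f=V/2$ on the moving interface and $f=0$ on the other one. Hence \eqref{EL} holds with $g=0$ and $g_T=\kappa V\phi(x_d/L_d)/4m_\beta$. We may take $\varrho=1/32$, and the bounds on $s$ do not depend on the $L_i$. So Proposition~\ref{upper} applies when $V^2\le c_*$, with $c_*$ as stated. On the event $R\ge VT$ we have $X_\bg(\sigma)\ge X_\bg(\Gamma^V)$. Therefore, for $\delta\ge0$,
\[
\limsup\frac1N\ln\mathbb P\big(R\ge VT,\ \dist(\sigma,\Gamma^V)\ge\delta\big)\le-\frac\kappa4\mathcal AV^2T-c\delta^2 .
\]
The matching lower bound for $\mathbb P(R\ge VT)$ follows from Proposition~\ref{lower}, applied to $\Gamma^{V'}$ with $V'\downarrow V$. Both claims follow.

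(ii) Keep the second interface fixed, and let the first be the graph of
\[
v(x,t)=Vt+a\,\varphi(t/T)\cos kx_1,\qquad\varphi(t)=t-\tfrac23t^2,\qquad k\in\tfrac{2\pi}{L_1}\mathbb N .
\]
For small $a$ its mean displacement is $VT$. Its normal velocity is $v_t/\sqrt{1+|\nabla v|^2}$, and its mean curvature is $\dv(\nabla v/\sqrt{1+|\nabla v|^2})$. Put $\mu=\theta k^2T$. Expanding \eqref{action} in $a$, we find
\[
S=\frac\kappa4\mathcal AV^2T+\frac{\kappa\mathcal Aa^2}{8T}\int_0^1\Big[(\varphi'+\mu\varphi)^2-\frac\mu2\,\frac{V^2T}\theta\,\varphi^2\Big]dt+o(a^2).
\]
We have $\int\varphi'^2=\frac7{27}$, $\varphi(1)^2=\frac19$ and $\int\varphi^2=\frac4{45}$. So for $V^2T\ge10\theta$ the integral is at most $(35-45\mu+12\mu^2)/135$, which is negative for $\frac65\le\mu\le\frac{13}5$. The condition $L_1\ge13\sqrt{\theta T}$ guarantees that some allowed $k$ gives such a $\mu$. Thus $S<\kappa\mathcal AV^2T/4$ for some small $a\ne0$. This strict inequality persists if the speed in the definition of $v$ is slightly increased. Proposition~\ref{lower} then gives the claim.
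\end{proof}

\appendix
\section{Equipartition, proof of Lemma~\ref{equi}}\label{appA}

We may assume $\|\varphi\|_\infty\le1$, and we replace $m$ by $u$ on both sides of the claim. In all three cases, $G$ and $G'$ vanish at $\pm m_\beta$, and the function $G'(\bm(z))$ is smooth with all derivatives $O(\bm')$. Also $G\in C^{1,1}$. For $G=QP$ this uses the boundedness of $(QQ'')(\bm)=(\bm''/\bm')'$.

On most normal lines $u$ is close to a translated instanton, and $\int G(u)$ differs from $\bar G$ by a term linear in the deviation. We cancel this term by testing the approximate equation $\arctanh u\approx\beta J_\e*u$ against a suitable function.

\subsection{The test function}
Since $\int G'(\bm)\bm'=0$, there is $k\in L^2(\R)$, orthogonal to $\bm'$, with $\mathsf Lk=G'(\bm)$. This equation reads
\[
k=(1-\bm^2)\big(\beta\tilde J*k+G'(\bm)\big),
\]
so $k$ is smooth and bounded. Since $\beta(1-m_\beta^2)<1$, there is $a<1$ such that, for large $z_1$,
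\[
\sup_{|z|\ge z_1}|k|\le a\sup_{|z|\ge z_1-1}|k|+Ce^{-\lambda_0z_1}.
\]
Hence $k$ decays exponentially. Differentiating the equation twice, we see that $k''$ does too.

Define $\Xi$ by $\Xi(\bm(z))=\frac{\lambda_0}2e^{-\lambda_0|z|}$, and $\Xi(a)=0$ for $|a|\ge m_\beta$. By \eqref{inst}, $\Xi$ is Lipschitz and $\Xi\le CQ$. The function $\tilde k=k-\lambda_0^{-2}k''$ decays exponentially and satisfies $\tilde k*\Xi(\bm)=k$. Put
\[
\Psi(x)=\int_{|z|\le\varrho/2\e}\tilde k(z)\,\big(\varphi\,\Xi(u)\big)(x-\e z\nu(x))\,dz .
\]
This function is bounded, Lipschitz and supported in $\{|s|\le3\varrho/2\}$.

We use normal coordinates $x=x'+\e z\nu(x')$, with $x'\in\Gamma_t$ and $|z|\le2\varrho/\e$. Then $dx=\e\mathcal J\,dz\,dx'$, where $\mathcal J\asymp1$ and $|\partial_z\mathcal J|\le C\e$. In these coordinates $\Psi$ is a convolution in $z$. The convolution commutes with $\nabla_{x'}$, and $|\nabla_{x'}\cdot|\asymp|\nabla^\perp\cdot|$. Since $|\e\nabla^\perp u|\le\dd$, Young's convolution inequality and \eqref{basic} give
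\begin{equation}\label{Psi}
\|\Psi\|_2^2\le C\e M,\qquad\|\e\nabla^\perp\Psi\|_2^2\le C\int_{|s|\le\varrho}\dd^2+O(\e^3)M .
\end{equation}

\subsection{Reduction to normal lines}
Let $J^\nu u(x)=\int J(y)\,u(x+\e(y\cdot\nu)\nu)\,dy$. This is the convolution of $u$ with $\tilde J$ along the normal line through $x$. We claim that
\begin{equation}\label{tested}
\frac1\e\int\Psi\,(\arctanh u-\beta J^\nu u)\,dx=O(\cR).
\end{equation}
We have $\arctanh u-\beta J_\e*u=\beta J_\e*q$, and this contributes $O(\e M)$ by \eqref{Psi}. It remains to treat $J_\e*u-J^\nu u$.

Let $y^\perp=y-(y\cdot\nu(x))\nu(x)$ and $x_t=x+\e(y\cdot\nu(x))\nu(x)+t\e y^\perp$ for $t\in[0,1]$. The differential of $x\mapsto x_t$ is the identity plus $O(\e)$. We apply Taylor's formula in $t$. The first order term is odd in $y^\perp$ and drops out, so
\[
J_\e*u-J^\nu u=\int J(y)\int_0^1(1-t)\,\e^2\nabla^2u(x_t)[y^\perp,y^\perp]\,dt\,dy .
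\]
For fixed $y$ and $t$, let $A(x)=\e y^\perp\cdot(\nabla u)(x_t)$. Then $|A|\le(\dd+C\e|\e\nabla u|)(x_t)$, and
\[
\e^2\nabla^2u(x_t)[y^\perp,y^\perp]=\e y^\perp\cdot\nabla A+O(\e)\big(|\e\nabla u|+|\e^2\nabla^2u|\big)(x_t).
\]
Multiply by $\Psi/\e$ and integrate by parts once. By \eqref{Psi} and \eqref{basic}, the result is bounded by
\[
\frac C\e\int_{|s|\le2\varrho}\dd^2+o(1)M .
\]
Lemma~\ref{coer} now gives \eqref{tested}.

\subsection{The estimate on one line}
For $x'\in\Gamma_t$ we regard all functions as functions of $z$, and define
\begin{align*}
\mathcal T(x')&=\int\mathcal J\big[\varphi\,G(u)-\bar G\,\varphi\,\partial_z\chi(u)-\Psi\,(\arctanh u-\beta\tilde J*u)\big]dz,\\
\mathsf e(x')&=\int_{|z|\le2\varrho/\e}\big[\dd^2+\e|\vartheta|\,|\chi(u)-\chi_\Gamma|\big]dz .
\end{align*}
By Lemma~\ref{coer}, $\int_{\Gamma_t}\mathsf e=O(\cR)$. By \eqref{tested}, the lemma amounts to $\int_{\Gamma_t}\mathcal T=O(\cR)$. So it suffices to prove
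\begin{equation}\label{line}
|\mathcal T(x')|\le C\mathsf e(x')+O(\e).
\end{equation}
Fix a small constant $\mathsf e_0>0$. We call the line \emph{good} if $\mathsf e(x')\le\mathsf e_0$, and \emph{bad} otherwise.

\emph{Bad lines.} We have $|u'-Q(u)|\le\dd$, and $Q$ has a bounded primitive. Hence
\[
\int Q(u)^2\le\int Q(u)u'+\int Q(u)\dd\le C+\int Q(u)\dd ,
\]
which gives $\int Q(u)^2\le C(1+\mathsf e)$. Each of $|G(u)|$, $W'(u)^2$, $|\partial_z\chi(u)|$ and $u'^2$ is at most $C(Q(u)^2+\dd^2)$. Also $\int\Psi^2dz\le C\int Q(u)^2dz$, and
\[
|\arctanh u-\beta\tilde J*u|(z)\le|W'(u(z))|+\beta\int_{z-1}^{z+1}|u'| .
\]
Thus $|\mathcal T|\le C(1+\mathsf e)\le C(1+\mathsf e_0^{-1})\,\mathsf e$.

\emph{Good lines.} If $u$ had constant sign for $|\e z|\le\varrho$, the second term in $\mathsf e$ would be at least $\varrho^2/4$, because $\chi(0)=\frac12$. So for $\mathsf e_0<\varrho^2/4$ there is $z_0$ with $|\e z_0|\le\varrho$ and $u(z_0)=0$. We move the origin of $z$ to $z_0$. Put $v=u-\bm$ on the line, and $v=0$ outside it.

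The function $\tilde Q(a)=Q(a)-\lambda_0(|a|-m_\beta)_+$ is $C^1$, with $\tilde Q'(\pm m_\beta)=\mp\lambda_0$. We have $u'=\tilde Q(u)+O(\dd)$, and therefore
\[
v'=\mathsf c(z)\,v+O(\dd),\qquad v(0)=0,\qquad\mathsf c=\frac{\tilde Q(u)-\tilde Q(\bm)}{u-\bm}.
\]
The coefficient $\mathsf c$ is bounded. There are constants $z_2$ and $\delta_2>0$ such that $\mathsf c(z)\,\mathrm{sign}\,z\le-\lambda_0/2$ whenever $|z|\ge z_2$ and $|v(z)|\le\delta_2$. Integrate the equation away from $z=0$ in both directions. As long as $|v|\le\delta_2$, we get
\[
|v(z)|\le C\int e^{-\lambda_0|z-z'|/2}\,\dd(z')\,dz'\le C\sqrt{\mathsf e}.
\]
If $\mathsf e_0$ is small, this bound holds on the whole line by continuity. Consequently
\begin{equation}\label{v}
\|v\|_2^2\le C\mathsf e .
\end{equation}

Let $\varphi_0$ be the value of $\mathcal J\varphi$ at the origin, so that $\mathcal J\varphi=\varphi_0+O(\e|z|)$. We expand the three terms of $\mathcal T$. For the first,
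\[
\int\mathcal J\varphi\,G(u)=\varphi_0\Big(\bar G+\int G'(\bm)\,v\Big)+O(\|v\|_2^2)+O(\e).
\]
For the second, note that $\chi(u)-\chi(\bm)=O(\bm'|v|+v^2)$ is bounded in $L^1$, and that $\partial_z(\mathcal J\varphi)=O(\e)$. An integration by parts gives
\[
\int\mathcal J\varphi\,\partial_z\chi(u)=\int\mathcal J\varphi\,\partial_z\chi(\bm)+O(\e)=\varphi_0+O(\e).
\]
For the third, $\tilde k*\Xi(\bm)=k$ and the Lipschitz bound on $\Xi$ give
\[
\|\mathcal J\Psi-\varphi_0k\|_{L^2(\R)}\le C\|v\|_2+O(\e).
\]
On the support of $\Psi$ we have $\arctanh u-\beta\tilde J*u=\mathsf Lv+O(v^2)$. Since $\Psi$ is bounded,
\[
\int\mathcal J\Psi\,(\arctanh u-\beta\tilde J*u)=\varphi_0\int k\,\mathsf Lv+O(\|v\|_2^2)+O(\e).
\]
Now $\int k\,\mathsf Lv=\int G'(\bm)\,v$. Hence the constant terms and the linear terms cancel in $\mathcal T$, and $|\mathcal T|\le C\|v\|_2^2+O(\e)$. By \eqref{v} this is \eqref{line}, and the lemma is proved.\qed

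\end{document}
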